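# A one-inequality proof of the Shinkyu–Sueishi theorem on the debiased Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shinkyu and Sueishi proved that the debiased Lasso, with a node-wise penalty of order $n^{-1/2}$, has bounded variance and negligible bias at sparsity $o(\sqrt{n/\log p})$. No sparsity of the precision matrix is needed. We give a short, self-contained proof that applies one elementary sampling inequality to two vectors. It also shows that three of their hypotheses can be dropped: general position, the upper sparse eigenvalue bound, and the restricted eigenvalue condition.

## 1. Setting and previous results

Let $Y=X\beta_0+\epsilon$, where $X=(X_1,\dots,X_p)$ is a random $n\times p$ matrix, $p>n$, and $\epsilon\sim N(0,\sigma^2I)$ is independent of $X$. Let $s$ be the number of nonzero entries of $\beta_0$. Write
$$\hat\Sigma=X^TX/n,\qquad q(v)=v^T\hat\Sigma v .$$
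Let $\phi_{\min}(k)$ and $\phi_{\max}(k)$ be the minimum and maximum of $q$ over Euclidean unit vectors with at most $k$ nonzero entries.

For $\lambda_0,\lambda_1>0$, the Lasso and the node-wise Lasso are
$$\hat\beta\in\arg\min_\beta\ \tfrac1n\|Y-X\beta\|_2^2+2\lambda_0\|\beta\|_1,\qquad
\hat\gamma\in\arg\min_\gamma\ \tfrac1n\|X_1-X_{-1}\gamma\|_2^2+2\lambda_1\|\gamma\|_1 .$$
Any measurable choice of minimizers is allowed, with $\hat\gamma=(\hat\gamma_2,\dots,\hat\gamma_p)^T$ a function of $X$. Put
$$u=(1,-\hat\gamma^T)^T,\qquad \hat\tau^2=q(u)+\lambda_1\|\hat\gamma\|_1,\qquad \hat\Theta=u/\hat\tau^2,\qquad \hat\Omega=q(\hat\Theta).$$
We have $\hat\tau^2>0$ unless $X_1=0$, in which case we set $\hat\Theta=0$. The debiased Lasso is
$$\hat b_1=\hat\beta_1+\hat\Theta^TX^T(Y-X\hat\beta)/n .$$
With $h=\hat\beta-\beta_0$, substituting $Y=X\beta_0+\epsilon$ gives
$$\sqrt n(\hat b_1-\beta_{01})=W+\Delta,\qquad W=\frac{\hat\Theta^TX^T\epsilon}{\sqrt n},\qquad \Delta=\sqrt n\,(e_1-\hat\Sigma\hat\Theta)^Th. \tag{1}$$

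Debiasing is due to Zhang and Zhang [13], van de Geer et al. [10], and Javanmard and Montanari [3], who obtain $\Delta=o_P(1)$ for $s=o(\sqrt n/\log p)$. Larger $s$ is possible for Gaussian designs with known covariance or a sparse precision matrix [1, 4]. Recent work [12] allows heavy tails, but does not go beyond $s=o(\sqrt n/\log p)$.

Shinkyu and Sueishi [8] reach $s=o(\sqrt{n/\log p})$ with no sparsity condition on the precision matrix. They assume the following, for fixed positive constants.

- **A1.** The columns of $X$ are in general position.
- **A2.** $P(\phi_{\min}(n/K)\ge a)\to1$.
- **A3.** $P(\phi_{\max}(n)\le C_{\max})\to1$.
- **A4(i).** $P(\phi_{\max}(1)>M)=O(1/p)$.
- **A4(ii).** The restricted eigenvalue $\kappa(s,3)$ of [2] is bounded away from zero with probability tending to one.

Their main theorem [8, Theorem 1] takes $\lambda_1\asymp n^{-1/2}$ and a suitable $\lambda_0$, namely $C\sqrt{2\log p/n}$ with $C$ sufficiently large. It concludes that
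$$W\mid X\sim N(0,\sigma^2\hat\Omega),\qquad \hat\Omega=O_P(1),\qquad \Delta=o_P(1).$$
Theirs is the only proof I know of. All comparisons below refer to the arXiv version of [8].

## 2. The result

**Theorem.** *Fix $a,M,K>0$ and $\eta\in(0,1)$, and let $m=\lfloor n/K\rfloor$. Suppose that the event*
$$\mathcal E=\{\phi_{\min}(m)\ge a,\ \ \phi_{\max}(1)\le M\}$$
*has probability tending to one. Suppose also that $s=o(\sqrt{n/\log p})$, and that $\lambda_0\asymp\sqrt{\log p/n}$ satisfies $(1-\eta)\lambda_0\ge\sigma\sqrt{2M\log p/n}$. Then, in (1):*

1. *$W\mid X\sim N(0,\sigma^2\hat\Omega)$;*
2. *$\hat\Omega=O_P(1)$ whenever $\lambda_1\gtrsim n^{-1/2}$;*
3. *$\Delta=o_P(1)$ whenever $0<\lambda_1\lesssim n^{-1/2}$.*

A2 and A4(i) imply $P(\mathcal E)\to1$. Taking $\lambda_1\asymp n^{-1/2}$ therefore gives all of [8, Theorem 1], for every $C>\sigma\sqrt M$, without A1, A3 or A4(ii). In addition, the bias bound holds however small $\lambda_1$ is.

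**What is new.** The proof in [8] bounds the residual variance $q(u)$ from below by studying the columns that the node-wise Lasso selects. It uses Tibshirani's general position result [9] to show that they are linearly independent. It then writes the residual variance in closed form and applies a partitioned-inverse identity. Finally it treats small and large selected sets separately, using A2 and A3 respectively. The error bound for $\hat\beta$ is quoted from the literature under A4.

We bound $\hat\tau^2$ instead, which is all the theorem requires. By definition $\hat\tau^2$ controls both $q(u)$ and $\|u\|_1$, and the lemma below says that these cannot both be small. This holds for every vector with first coordinate 1, so the selected set never has to be analyzed. The same lemma gives the error bound for $\hat\beta$.

**What is borrowed.** The lemma is Maurey's empirical method [7], in a simplified form of the transfer principle of Oliveira [6] and Lecué and Mendelson [5, Section 2]. They use it for sparse recovery and restricted eigenvalues. Step 2 below combines that use with the standard Lasso basic inequality [2]. The optimality identities in Step 3 are those of [10]. The new step is Step 1. All of these are proved in full here.

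## 3. The proof

**Lemma.** *On $\mathcal E$, every $v\in\mathbb R^p$ satisfies*
$$a\|v\|_2^2\le q(v)+\frac Mm\|v\|_1^2. \tag{2}$$

*Proof.* Fix $X$ and $v\ne0$. Let the random vector $Z$ equal $\|v\|_1\operatorname{sign}(v_j)e_j$ with probability $|v_j|/\|v\|_1$. Then $\mathbb EZ=v$ and $q(Z)\le M\|v\|_1^2$. The average $\bar Z$ of $m$ independent copies of $Z$ has mean $v$ and at most $m$ nonzero entries. Hence
$$a\|v\|_2^2\le a\,\mathbb E\|\bar Z\|_2^2\le \mathbb E\,q(\bar Z)=\Big(1-\frac1m\Big)q(v)+\frac1m\,\mathbb E\,q(Z)\le q(v)+\frac Mm\|v\|_1^2.\qquad\square$$

**Proof of the theorem.** Part 1 holds because $\hat\Theta$ is a function of $X$ and $\epsilon$ is independent of $X$. For the rest, work on $\mathcal E$ with $n$ large.

**Step 1: apply (2) to $u$.** By definition, $\|u\|_2\ge1$, $q(u)\le\hat\tau^2$ and $\|u\|_1\le1+\hat\tau^2/\lambda_1$. So
$$a\le\hat\tau^2+\frac{2M}{m}+\frac{2M\hat\tau^4}{m\lambda_1^2}.$$
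The middle term is at most $a/2$ for large $n$, so one of the other two is at least $a/4$. Thus
$$\frac1{\hat\tau^2}\le\frac4a+\frac1{\lambda_1}\sqrt{\frac{8M}{am}}. \tag{3}$$
Since $\hat\Omega=q(u)/\hat\tau^4\le1/\hat\tau^2$ and $m\asymp n$, this proves part 2.

**Step 2: apply (2) to $h$.** Given $X$, each $X_j^T\epsilon/n$ is a centered normal variable with variance at most $\sigma^2M/n$. Use $P(|N(0,1)|>x)\le e^{-x^2/2}/x$ at $x=\sqrt{2\log p}$ and a union bound. With conditional probability at least $1-(2\log p)^{-1/2}\to1$,
$$\|X^T\epsilon/n\|_\infty\le(1-\eta)\lambda_0 .$$
Work on this event too, and let $S$ be the support of $\beta_0$. Comparing the Lasso objective at $\hat\beta$ and $\beta_0$ gives
$$q(h)\le 2h^TX^T\epsilon/n+2\lambda_0(\|\beta_0\|_1-\|\hat\beta\|_1).$$
Now $\|\beta_0\|_1-\|\hat\beta\|_1\le2\|h_S\|_1-\|h\|_1$ and $\|h_S\|_1\le\sqrt s\,\|h\|_2$, so
$$q(h)+2\eta\lambda_0\|h\|_1\le4\lambda_0\sqrt s\,\|h\|_2. \tag{4}$$
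This bounds both terms on the right of (2), giving
$$a\|h\|_2^2\le4\lambda_0\sqrt s\,\|h\|_2+\frac{4Ms}{\eta^2m}\|h\|_2^2 .$$
Since $s/m\to0$, the last coefficient is at most $a/2$ for large $n$. Hence $\|h\|_2\le8\lambda_0\sqrt s/a$, and (4) yields
$$\|h\|_1\le\frac{16\,s\lambda_0}{\eta a}\longrightarrow0. \tag{5}$$

**Step 3: the bias.** The first-order conditions for $\hat\gamma$ state that, for $j\ge2$,
$$|(\hat\Sigma u)_j|\le\lambda_1,\qquad \hat\gamma_j(\hat\Sigma u)_j=\lambda_1|\hat\gamma_j| .$$
The equalities give $q(u)=(\hat\Sigma u)_1-\lambda_1\|\hat\gamma\|_1$, that is, $(\hat\Sigma\hat\Theta)_1=1$. The inequalities and (3) then give
$$\|e_1-\hat\Sigma\hat\Theta\|_\infty\le\frac{\lambda_1}{\hat\tau^2}\le\frac{4\lambda_1}{a}+\sqrt{\frac{8M}{am}}. \tag{6}$$
If $\lambda_1\lesssim n^{-1/2}$, the right side is $O(n^{-1/2})$. By (1), Hölder's inequality and (5), $|\Delta|=O(s\lambda_0)\to0$ on an event of probability tending to one. This proves part 3. $\blacksquare$

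## 4. Consequences

The proof of the main theorem is complete. This section recovers the companion results of [8] under the weaker hypotheses.

### Studentization and data-driven tuning

Define
$$f=\|e_1-\hat\Sigma\hat\Theta\|_\infty/\hat\Omega^{1/2}.$$
The selector STPS of [8, Section 3] chooses $\lambda_1$ from $X$ and from cross-validation folds, independently of $\epsilon$. By construction it returns either $\lambda_1=\kappa/\sqrt n$ for a fixed $\kappa>0$, or a value with $f\le\tilde\tau_{\rm CV}/\sqrt n$. Here $\tilde\tau_{\rm CV}^2$ is the mean squared residual of the cross-validated node-wise Lasso.

**Corollary** (extending [8, Corollary 1 and Theorem 2]). *Under the hypotheses of the theorem, let $\hat\sigma\to\sigma$ in probability. If $0<\lambda_1\lesssim n^{-1/2}$, or if $\lambda_1$ is chosen by STPS, then*
$$\frac{\sqrt n(\hat b_1-\beta_{01})}{\hat\sigma\,\hat\Omega^{1/2}}\xrightarrow{d}N(0,1).$$

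*Proof.* Work on $\mathcal E$. By Cauchy–Schwarz,
$$1=(e_1^T\hat\Sigma\hat\Theta)^2\le q(e_1)\,\hat\Omega\le M\hat\Omega .$$
So (6) gives $f=O(n^{-1/2})$ when $\lambda_1\lesssim n^{-1/2}$. The same bound holds in the remaining STPS case, because comparing the node-wise objective with its value at $\gamma=0$ gives $\tilde\tau_{\rm CV}^2\le q(e_1)\le M$. Thus, by (5),
$$|\Delta|/\hat\Omega^{1/2}\le\sqrt n\,f\,\|h\|_1=o_P(1).$$
Given $X$ and the folds, $W/(\sigma\hat\Omega^{1/2})$ is exactly standard normal. Slutsky's lemma finishes the proof. $\square$

The bound $\hat\Omega\ge1/M$ also gives $q(u)\ge\hat\tau^4/M$. Together with (3), this recovers [8, Lemma 1] with a different constant.

### Gaussian designs

**Proposition.** *Let the rows of $X$ be independent $N(0,\Sigma)$, with $n<p\le C_0n$. Suppose $\lambda_{\min}(\Sigma)\ge c$ and $\max_j\Sigma_{jj}\le D$, for fixed positive constants $C_0,c,D$. Then $P(\mathcal E)\to1$ with $a=c/4$, $M=4D$ and a sufficiently large constant $K$.*

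*Proof.* We use the following standard bound [11, Corollary 5.35]. For $k\le n$ and $x\ge0$, all singular values of an $n\times k$ standard Gaussian matrix lie within $\sqrt k+x$ of $\sqrt n$, except with probability at most $2e^{-x^2/2}$.

For a set $T$ of columns, $X_T=G\,\Sigma_{TT}^{1/2}$ with $G$ standard Gaussian. Take $K\ge16$, $|T|=m$ and $x=\sqrt n/4$. A union bound over $T$ gives
$$P(\phi_{\min}(m)<c/4)\le2\binom pm e^{-n/32}\le2(eC_0K)^{n/K}e^{-n/32},$$
which tends to zero for large fixed $K$. Taking $|T|=1$ and $x=\sqrt n-1$ gives
$$P(\phi_{\max}(1)>4D)\le2p\,e^{-(\sqrt n-1)^2/2}\to0.\qquad\square$$

Unlike [8, Proposition 1], this needs no bound on $\lambda_{\max}(\Sigma)$. It covers the equicorrelated designs $\Sigma=(1-\rho)I+\rho\mathbf 1\mathbf 1^T$ with fixed $0<\rho<1$, which appear in the simulations of [8].

These designs violate A3. Indeed, if $z$ is a unit vector with $n$ equal nonzero entries, then $q(z)$ is distributed as $(1-\rho+\rho n)\chi_n^2/n$, which tends to infinity in probability. The theorem above is therefore strictly more general than [8, Theorem 1].

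## References

1. P. C. Bellec and C.-H. Zhang. De-biasing the lasso with degrees-of-freedom adjustment. *Bernoulli* 28 (2022).
2. P. J. Bickel, Y. Ritov and A. B. Tsybakov. Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* 37 (2009).
3. A. Javanmard and A. Montanari. Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15 (2014).
4. A. Javanmard and A. Montanari. Debiasing the Lasso: optimal sample size for Gaussian designs. *Ann. Statist.* 46 (2018).
5. G. Lecué and S. Mendelson. Sparse recovery under weak moment assumptions. *J. Eur. Math. Soc.* 19 (2017). arXiv:1401.2188.
6. R. I. Oliveira. The lower tail of random quadratic forms, with applications to ordinary least squares and restricted eigenvalue properties. arXiv:1312.2903 (2013).
7. G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle*, École Polytechnique (1980–81).
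8. A. Shinkyu and N. Sueishi. Small tuning parameter selection for the debiased Lasso. arXiv:2208.08679 (2022).
9. R. J. Tibshirani. The lasso problem and uniqueness. *Electron. J. Stat.* 7 (2013).
10. S. van de Geer, P. Bühlmann, Y. Ritov and R. Dezeure. On asymptotically optimal confidence regions and tests for high-dimensional models. *Ann. Statist.* 42 (2014).
11. R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing: Theory and Applications*, Cambridge University Press (2012).
12. L. Voltarelli and R. I. Oliveira. Debiasing the Lasso under weaker tail assumptions. arXiv:2608.04800 (2026).
13. C.-H. Zhang and S. S. Zhang. Confidence intervals for low dimensional parameters in high dimensional linear models. *J. R. Stat. Soc. B* 76 (2014).
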